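\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\vi}{{\vec i}}
\newcommand{\vj}{{\vec j}}
\newcommand{\vk}{{\vec k}}
\newcommand{\vl}{{\vec\ell}}
\newcommand{\vm}{{\vec m}}
\newcommand{\vu}{{\vec u}}
\newcommand{\vr}{{\vec r}}
\newcommand{\vs}{{\vec s}}
\newcommand{\vt}{{\vec t}}
\newcommand{\vx}{{\vec x}}
\newcommand{\vy}{{\vec y}}
\newcommand{\vo}{{\vec 0}}

\newtheorem{theorem}{Theorem}
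\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}\sloppy
\title[The Hammond--Sheffield random field]{A short proof of the invariance principle for the Hammond--Sheffield random field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e, Durieu and Wang extended the Hammond--Sheffield model to $\Z^d$ and proved that its partial sums over rectangles converge to operator-scaling Gaussian random fields, which depend on the growth rates of the sides. We give a short and self-contained proof of their theorem, in all dimensions and all the regimes it covers. By resampling two ancestral lines, we bound the error in Gaussian integration by parts by the probabilities that three lines merge. This one inequality gives both asymptotic normality and tightness. No martingale is used, no law of large numbers for a conditional variance is needed, and the tails of the step distribution enter only in the computation of the covariances.
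\end{abstract}

\maketitle

\section{Introduction}

Fractional Brownian motions \citep{MVN} are the basic Gaussian models of self-similarity and long-range dependence. Their anisotropic analogues on $\R^d$ are the operator-scaling random fields of \citet{BMS}, for which $(W(\lambda^E\vt))_{\vt}$ has the law of $(\lambda^HW(\vt))_{\vt}$ for all $\lambda>0$, with $E$ a matrix and $H>0$. \citet{HS} found a simple $\pm1$-valued sequence whose partial sums scale to a fractional Brownian motion, and \citet{BDW} obtained operator-scaling Gaussian fields from its $d$-dimensional version. The purpose of this paper is to give a simpler proof of the main theorem of \citep{BDW}.

\medskip
The model is as follows. Let $\mu$ be a probability measure on $\{1,2,\dots\}^d$. Each site $\vi\in\Z^d$ picks the parent $\vi-\vec Z_\vi$, where the $\vec Z_\vi$ are independent with law $\mu$. Write $\vj\sim\vk$ when $\vj$ and $\vk$ lie in the same component of the resulting graph $\G_\mu$. The components receive independent colors, equal to $1$ with probability $p\in(0,1)$ and to $-1$ otherwise, and $X_\vj$ is the color of $\vj$.

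Let $E=\diag(1/\alpha_1,\dots,1/\alpha_d)$ with all $\alpha_k\in(0,1)$, and let $q(\cdot)$ denote the trace. The assumptions of \citep{BDW} are that $q(E)>2$, which is a restriction only for $d=1$, that the support of $\mu$ generates the group $\Z^d$, and that
\begin{equation}\label{eq:DoA}
n^{-E}(\vec\xi_1+\dots+\vec\xi_n)\Rightarrow\nu
\end{equation}
for i.i.d.\ $\vec\xi_i$ with law $\mu$. Here $\nu$ is an infinitely divisible law on $\R_+^d$ that is full, that is, not carried by a hyperplane. For $E'=\diag(1/\alpha_1',\dots,1/\alpha_d')$ with all $\alpha_k'>0$, consider
\[
S_n^{E'}(\vt)=\sum_{\vj\in R_n(\vt)}X_\vj,\qquad R_n(\vt)=\Z^d\cap\prod_{k=1}^d[0,n^{1/\alpha_k'}t_k-1],\qquad \vt\in[0,1]^d.
\]
In the critical regime $E'=E$, these sums, centered and divided by $n^{1+q(E)/2}$, converge to a Gaussian field with covariance proportional to
\[
\int_{\R^d}|\log\psi(\vy)|^{-2}\prod_{k=1}^d\frac{(e^{it_ky_k}-1)\overline{(e^{is_ky_k}-1)}}{2\pi y_k^2}\,d\vy,
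\]
where $\psi$ is the characteristic function of $\nu$. When $E'$ is not a multiple of $E$, the limit is Brownian or linear in some direction. Theorem~\ref{thm:main} below is the general statement.

\medskip
Two kinds of proof are known for such results. The proofs in \citep{HS,BDW} use a martingale central limit theorem. In \citep{BDW}, the field is first represented as a linear field with multiparameter martingale-difference innovations. One then proves a law of large numbers for the squared innovations and the negligibility of the coefficients. Tightness comes from a further Fourier estimate, Burkholder's inequality and the Bickel--Wichura criterion.

The second kind works with the components, and is the closest to ours. For $d=1$, \citet{IW} apply Stein's method, assuming the strong renewal theorem for $\mu$. \citet{Dro} treats a long-range voter model by Lindeberg's method and heat kernel bounds, and points out that the argument adapts to the one-dimensional Hammond--Sheffield model without that assumption. Both prove that the variance of the sum given the graph is concentrated, which calls for estimates on the coalescence of four lines.

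All these proofs thus contain a law of large numbers for a random variance. We avoid that step. For a linear combination $S=\sum_\vj a_\vj(X_\vj-\E X_\vj)$, Theorem~\ref{thm:stein} states that
\begin{equation}\label{eq:intro}
\big|\E[Sf(S)]-\Var(S)\,\E f'(S)\big|\le C\Lip(f')\sum_{\vj,\vk,\vl}|a_\vj a_\vk a_\vl|\,\P(\vj\sim\vk\sim\vl).
\end{equation}
For a rectangle $R$ whose sum has variance $\sigma_R^2$, a positivity argument shows that the triple probabilities add up to at most $C\sigma_R^4/|R|$. Taking $f(x)=e^{i\theta x}$ in \eqref{eq:intro} then gives the central limit theorem, and taking $f(x)=x|x|$ gives the third-moment bound from which tightness follows.

Several ingredients are borrowed. The formula for $\P(\vj\sim\vk)$ is from \citep{HS}, and the Fourier computation of the covariances follows \citep{BDW}, with a product of powers in place of polar coordinates. Removing the component of a site inside Stein's identity is done in \citep{IW}. Our resampling is a coupling of size-bias type, in the spirit of \citep{BKR,GR}. The bound on triple probabilities is a tree-graph inequality as in \citep{AN}, and decompositions by the order of mergers appear in \citep{IW,Dro}. We also use the doubling property of nonnegative positive definite functions (see \citep{GT}) and Tikhomirov's differential equation for characteristic functions \citep{Tik}. To our knowledge, inequality \eqref{eq:intro} and its use for both halves of the invariance principle are new. Everything needed is proved below, apart from textbook facts on Fourier series and weak convergence.

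Section~\ref{sec:model} collects the estimates on the graph and on $\mu$. Inequality \eqref{eq:intro} is proved in Section~\ref{sec:CLT}, and the invariance principle is stated and proved in Section~\ref{sec:WIP}.

\section{The model}\label{sec:model}

Inequalities between vectors are meant coordinatewise. A rectangle is a product of $d$ finite nonempty intervals of integers. The letter $C$ denotes constants that do not depend on $n$ or on the rectangles involved.

\subsection{The random graph}\

The ancestral line $A_\vj$ consists of $\vj$, its parent, the parent of its parent, and so on. It decreases strictly in every coordinate. We have $\vj\sim\vk$ exactly when $A_\vj$ meets $A_\vk$, and the two lines then coincide from their first (largest) common site on. Set
\[
q_\vk=\sum_{r\ge0}\mu^{*r}(\{\vk\}),\qquad \Gamma(\vk)=\sum_{\vm\in\Z^d}q_\vm q_{\vm+\vk}.
\]
Then $\P(\vm\in A_\vj)=q_{\vj-\vm}$. This is also the total weight of the paths from $\vj$ to $\vm$, the weight of a path being the product of the $\mu$-probabilities of its steps. We shall see in Lemma~\ref{lem:P} that $\Gamma(\vo)=\sum_\vm q_\vm^2<\infty$. By the Cauchy--Schwarz inequality, $0\le\Gamma\le\Gamma(\vo)$ and $\Gamma$ vanishes at infinity.

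Let $\wt{\vec Z}$ be an independent copy of $\vec Z=(\vec Z_\vi)_{\vi\in\Z^d}$, with ancestral lines $\wt A_\vi$. Given two sites $\vj,\vk$, put $\wt A=\wt A_\vj\cup\wt A_\vk$ and
\[
\vec Z^*_\vi=\wt{\vec Z}_\vi\ \text{ if }\vi\in\wt A,\qquad \vec Z^*_\vi=\vec Z_\vi\ \text{ otherwise}.
\]
We write $A^*_\vi$ and $\sim^*$ for the lines and the relation defined by $\vec Z^*$.

\begin{lemma}\label{lem:resample}
The family $\vec Z^*$ has the same law as $\vec Z$, and $A^*_\vj=\wt A_\vj$, $A^*_\vk=\wt A_\vk$. If $A_\vl$ avoids $\wt A$, then $A_\vl^*=A_\vl$. Otherwise, $\vl\sim^*\vj$ or $\vl\sim^*\vk$.
\end{lemma}
\begin{proof}
The set $\wt A$ lies in $\{\vi:\vi\le\vj\vee\vk\}$. List the sites of the latter as a sequence with nonincreasing sum of coordinates. Whether $\vi\in\wt A$ is decided by the values of $\wt{\vec Z}$ at earlier sites of the list. Hence $\vec Z^*_\vi$ has law $\mu$ given the values of $(\vec Z,\wt{\vec Z})$ at the earlier sites and at the unlisted ones, which proves the first claim. The others hold because $A_\vl^*$ follows $A_\vl$ until it hits $\wt A$, and then follows $\wt A_\vj$ or $\wt A_\vk$.
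\end{proof}

\begin{lemma}\label{lem:coal}
For all $\vj,\vk,\vl\in\Z^d$,
\begin{enumerate}[(i)]
\item $\P(\vl\sim\vk)=\Gamma(\vl-\vk)/\Gamma(\vo)$;
\item $\P(\vj\sim\vk\sim\vl)\le G(\vj,\vk,\vl)+G(\vk,\vl,\vj)+G(\vl,\vj,\vk)$, where $G(\vj,\vk,\vl)=\sum_\vm q_{\vj-\vm}q_{\vk-\vm}\Gamma(\vm-\vl)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Lemma~\ref{lem:resample} with $\vj=\vk$ gives $\P(\vl\sim\vk)=\P(A_\vl\cap\wt A_\vk\ne\emptyset)$. The event that $\vm$ is the first common site of $A_\vl$ and $\wt A_\vk$ depends only on the steps at sites $>\vm$. On this event the intersection is $A_\vm\cap\wt A_\vm$, which depends only on the steps at sites $\le\vm$ and has mean size $\Gamma(\vo)$. Summing over $\vm$, we get $\Gamma(\vl-\vk)=\E|A_\vl\cap\wt A_\vk|=\P(\vl\sim\vk)\Gamma(\vo)$.

(ii) Suppose that the three lines merge. The first common sites of the three pairs are totally ordered, since any two of them lie on one line. Say that the largest, $\vm$, is that of $A_\vj$ and $A_\vk$, and let $\vu$ be the first common site of $A_\vm$ and $A_\vl$. The graph then contains paths from $\vj$ to $\vm$, from $\vk$ to $\vm$, from $\vm$ to $\vu$ and from $\vl$ to $\vu$. Their steps start from the four disjoint sets $A_\vj\setminus A_\vm$, $A_\vk\setminus A_\vm$, $A_\vm\setminus A_\vu$ and $A_\vl\setminus A_\vu$. Four given paths with this disjointness property are all present with probability equal to the product of their weights. By a union bound, this case has probability at most
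\[
\sum_{\vm,\vu}q_{\vj-\vm}q_{\vk-\vm}q_{\vm-\vu}q_{\vl-\vu}=G(\vj,\vk,\vl).
\]
The two other cases are symmetric.
\end{proof}

For a finite set $R\subset\Z^d$, define $b^R\in\ell^2(\Z^d)$ by $b^R_\vm=\sum_{\vj\in R}q_{\vj-\vm}$, so that
\[
\langle b^R,b^{R'}\rangle=\sum_{\vj\in R}\sum_{\vk\in R'}\Gamma(\vj-\vk).
\]
The quantity $V(R)=\|b^R\|^2$ is translation invariant. The triangle inequality and the nonnegativity of $q$ give
\begin{align}
V(R')&\le K^2V(R)&&\text{if $R'$ is covered by $K$ translates of $R$,}\label{eq:cover}\\
V(R')&\ge KV(R)&&\text{if $R'$ contains $K$ disjoint translates of $R$.}\label{eq:pack}
\end{align}
Since $\Gamma$ is bounded and vanishes at infinity, we also have
\begin{equation}\label{eq:small}
V(R)\le\Gamma(\vo)|R|^2,\qquad V(R)/|R|^2\to0\ \text{ as }|R|\to\infty.
\end{equation}

\begin{lemma}\label{lem:triple}
For every rectangle $R$,
\[
\sum_{\vj,\vk,\vl\in R}\P(\vj\sim\vk\sim\vl)\le3\cdot2^d\,\frac{V(R)^2}{|R|}.
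\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coal}(ii), the sum is at most $3\sum_\vm(b^R_\vm)^2\sum_{\vl\in R}\Gamma(\vm-\vl)$. The set $R+R$ is covered by $2^d$ translates of $R$. So for every $\vm$, by the Cauchy--Schwarz inequality and \eqref{eq:cover},
\[
|R|\sum_{\vl\in R}\Gamma(\vm-\vl)=\sum_{\vi\in R}\sum_{\vl\in R}\Gamma\big((\vm+\vi)-(\vl+\vi)\big)\le\langle b^{\vm+R},b^{R+R}\rangle\le2^dV(R).\qedhere
\]
\end{proof}

\subsection{The measure}\

Let $P(\vx)=\sum_\vk\mu(\{\vk\})e^{i\vk\cdot\vx}$, and let $\log\psi$ be the continuous logarithm of $\psi$ that vanishes at $\vo$. The function $\tau(\vx)=\max_k|x_k|^{\alpha_k}$ satisfies $\tau(t^E\vx)=t\tau(\vx)$. Multiplying the inequalities $|x_k|\le\tau(\vx)^{1/\alpha_k}$ over a nonempty set $I$ of indices, we find
\begin{equation}\label{eq:product}
\tau(\vx)^{-2}\le\prod_{k\in I}|x_k|^{-\eta},\qquad \eta=2\Big/\sum_{k\in I}\frac1{\alpha_k}.
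\end{equation}

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item As $t\to\infty$, $t(P(t^{-E}\vy)-1)\to\log\psi(\vy)$ locally uniformly in $\vy$, and the limit is nonzero for $\vy\ne\vo$.
\item There is $c>0$ such that $|1-P|\ge c\tau$ on $[-\pi,\pi]^d$.
\item The sequence $(q_\vk)$ is in $\ell^2(\Z^d)$, and $\sum_\vk q_\vk e^{i\vk\cdot\vx}=1/(1-P(\vx))$ in $L^2([-\pi,\pi]^d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On a ball centered at $\vo$, we have uniformly $P(n^{-E}\vy)\to1$ and, by \eqref{eq:DoA}, $P(n^{-E}\vy)^n\to\psi(\vy)$. With the principal logarithm, $g_n(\vy)=n\log P(n^{-E}\vy)-\log\psi(\vy)$ is continuous for large $n$, vanishes at $\vo$, and $e^{g_n}\to1$ uniformly. As the ball is connected, $g_n\to0$ uniformly. Since $\log z\sim z-1$ as $z\to1$, this is the stated convergence along the integers. For real $t$, write $t^{-E}\vy=n^{-E}(n/t)^E\vy$ with $n=\lfloor t\rfloor$.

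The convergence implies $\log\psi(s^E\vy)=s\log\psi(\vy)$ for $s>0$. So if $\log\psi(\vy)=0$, then for $\nu$-almost every $\vec z$ we have $\vec z\cdot s^E\vy\in2\pi\Z$ for all rational $s>0$. This continuous function of $s$ is therefore constant, and it tends to $0$ as $s\to0$. Thus $\vec z\cdot\vy=0$, and $\vy=\vo$ because $\nu$ is full.

(ii) Write $\vx\ne\vo$ as $t^{-E}\vy$ with $t=1/\tau(\vx)$, so that $\vy$ is in the compact set $\{\tau=1\}$. By (i), the ratio $|1-P(\vx)|/\tau(\vx)=t|1-P(t^{-E}\vy)|$ is bounded away from $0$ for $\vx$ near $\vo$. Elsewhere on $[-\pi,\pi]^d$ it is continuous, and it is positive because the support of $\mu$ generates $\Z^d$.

(iii) By (ii), \eqref{eq:product} and $q(E)>2$, the function $1/(1-P)$ is square integrable. For $0<s<1$, the sequence $\sum_rs^r\mu^{*r}$ has Fourier series $1/(1-sP)$, and it increases to $(q_\vk)$ as $s\uparrow1$. Since $|1-P|\le|1-sP|+1-s\le2|1-sP|$, dominated convergence gives $1/(1-sP)\to1/(1-P)$ in $L^2$. The claim follows.
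\end{proof}

\subsection{The random field}\

Put $Y_\vj=X_\vj-\E X_\vj$, $v=\E Y_\vo^2$ and $\kappa=\E|Y_\vo|^3$. Given $\vec Z$, the field $Y$ is constant on each component, and its values on different components are i.i.d.\ and centered, with a law that does not depend on $\vec Z$. Hence Lemma~\ref{lem:coal}(i) gives
\begin{equation}\label{eq:cov}
\E[Y_\vj Y_\vk]=v\,\P(\vj\sim\vk)=\sigma_X^2\Gamma(\vj-\vk),\qquad\text{where }\ \sigma_X^2=\frac{\Var(X_\vo)}{\sum_\vk q_\vk^2}.
\end{equation}
In particular, the sum $Y(R)=\sum_{\vj\in R}Y_\vj$ has variance $\sigma_X^2V(R)$.

\section{A central limit theorem}\label{sec:CLT}

For a finitely supported $a:\Z^d\to\R$, write
\[
S=\sum_\vj a_\vj Y_\vj,\qquad T(a)=\sum_{\vj,\vk,\vl}|a_\vj a_\vk a_\vl|\,\P(\vj\sim\vk\sim\vl).
\]

\begin{theorem}\label{thm:stein}
If $f:\R\to\mathbb C$ has a derivative with Lipschitz constant $L$, then
\[
\big|\E[Sf(S)]-\Var(S)\,\E f'(S)\big|\le\tfrac32\kappa L\,T(a).
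\]
\end{theorem}
\begin{proof}
Fix $\vj$, and split $S=U+wY_\vj$ with $U=\sum_{\vl\not\sim\vj}a_\vl Y_\vl$ and $w=\sum_{\vk\sim\vj}a_\vk$. Given $\vec Z$, the number $w$ is fixed, and $Y_\vj$ is centered and independent of $U$. We multiply Taylor's formula
\[
|f(S)-f(U)-wY_\vj f'(U)|\le\tfrac12Lw^2Y_\vj^2
\]
by $|Y_\vj|$ and take expectations, to obtain
\begin{equation}\label{eq:color}
\Big|\E[Y_\vj f(S)]-v\sum_\vk a_\vk\E\big[\ind_{\{\vj\sim\vk\}}f'(U)\big]\Big|\le\tfrac12\kappa L\sum_{\vk,\vl}|a_\vk a_\vl|\,\P(\vj\sim\vk\sim\vl).
\end{equation}

Now fix $\vk$ as well, and resample the lines of $\vj$ and $\vk$ as in Lemma~\ref{lem:resample}, with $\wt{\vec Z}$ independent of $(\vec Z,Y)$. The event $F=\{\vj\sim^*\vk\}$ depends only on $\wt{\vec Z}$, so
\begin{equation}\label{eq:indep}
\E[\ind_Ff'(S)]=\P(\vj\sim\vk)\,\E f'(S).
\end{equation}
On $F$, a site $\vl\not\sim^*\vj$ has $A^*_\vl=A_\vl$ by Lemma~\ref{lem:resample}. The relations $\sim$ and $\sim^*$ therefore agree on the set of such sites. So on $F$, given $(\vec Z,\wt{\vec Z})$, the \emph{original} colors $(Y_\vl)_{\vl\not\sim^*\vj}$ form an i.i.d.\ coloring of the $\vec Z^*$-components other than that of $\vj$. Put $U^*=\sum_{\vl\not\sim^*\vj}a_\vl Y_\vl$. Since $\vec Z^*$ has the law of $\vec Z$, we conclude that
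\begin{equation}\label{eq:same}
\E[\ind_Ff'(U^*)]=\E\big[\ind_{\{\vj\sim\vk\}}f'(U)\big].
\end{equation}
Finally, $|S-U^*|\le\sum_{\vl\sim^*\vj}|a_\vl Y_\vl|$, and each $Y_\vl$ is independent of $(\vec Z,\wt{\vec Z})$. Subtracting \eqref{eq:indep} from \eqref{eq:same} thus gives
\begin{equation}\label{eq:graph}
\Big|\E\big[\ind_{\{\vj\sim\vk\}}f'(U)\big]-\P(\vj\sim\vk)\,\E f'(S)\Big|\le L\,\E|Y_\vo|\sum_\vl|a_\vl|\,\P(\vj\sim\vk\sim\vl).
\end{equation}
Insert \eqref{eq:graph} in \eqref{eq:color}, multiply by $a_\vj$ and sum over $\vj$. The result follows from $\Var(S)=v\sum_{\vj,\vk}a_\vj a_\vk\P(\vj\sim\vk)$ and $v\,\E|Y_\vo|\le\kappa$.
\end{proof}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item $|\E e^{iS}-e^{-\Var(S)/2}|\le\frac12\kappa\,T(a)$.
\item For every rectangle $R$, $\E|Y(R)|^3\le C\,V(R)^{3/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $\sigma^2=\Var(S)$ and $\varphi(\theta)=\E e^{i\theta S}$. Theorem~\ref{thm:stein} with $f(x)=e^{i\theta x}$ gives $|\varphi'(\theta)+\sigma^2\theta\varphi(\theta)|\le\frac32\kappa\theta^2T(a)$. It remains to write
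\[
\varphi(1)-e^{-\sigma^2/2}=\int_0^1e^{-\sigma^2(1-\theta^2)/2}\big(\varphi'(\theta)+\sigma^2\theta\varphi(\theta)\big)\,d\theta.
\]
(ii) Take $a=\ind_R$ and $f(x)=x|x|$, so that $f'(x)=2|x|$ and $L=2$. Then
\[
\E|Y(R)|^3\le2\big(\sigma_X^2V(R)\big)^{3/2}+3\kappa\,T(\ind_R),
\]
and $T(\ind_R)\le CV(R)^{3/2}$ by Lemma~\ref{lem:triple} and \eqref{eq:small}.
\end{proof}

\section{An invariance principle}\label{sec:WIP}

We recall the parameters of \citep{BDW}. Let $\rho_k=\alpha_k/\alpha_k'$, and let $\gamma_0$ be the smallest $\gamma\in\{\rho_1,\dots,\rho_d\}$ such that $\sum_{k:\rho_k\le\gamma}1/\alpha_k>2$. Set
\[
I_<=\{k:\gamma_0<\rho_k\},\qquad I_==\{k:\gamma_0=\rho_k\},\qquad I_>=\{k:\gamma_0>\rho_k\},
\]
and $I_\le=I_<\cup I_=$, $I_\ge=I_=\cup I_>$. Let $\pi_>$ and $\pi_\ge$ be the projections of $\R^d$ that keep the coordinates in $I_>$ and $I_\ge$, and let $\lambda_\ge$ be Lebesgue measure on $\mathcal H_\ge=\pi_\ge\R^d$. By the choice of $\gamma_0$, we have $q(\pi_>E)\le2<q(\pi_\ge E)$. In particular $|I_>|\le1$. Finally, let $E''$ be the diagonal matrix with entries $\max\{\gamma_0/\alpha_k,1/\alpha'_k\}$, and put
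\[
c_n=n^{\gamma_0+q(E')-q(E'')/2},\qquad W_n(\vt)=\frac{S_n^{E'}(\vt)-\E S_n^{E'}(\vt)}{c_n}=\frac{Y(R_n(\vt))}{c_n}.
\]

\begin{theorem}[\citet{BDW}]\label{thm:main}
Let $\mu$ satisfy the assumptions of the introduction, and suppose that $q(\pi_>E)<2$. Then $W_n\Rightarrow W$ in the Skorohod space $D([0,1]^d)$, where $W$ is a centered Gaussian field with covariance
\begin{multline}\label{eq:limit}
K(\vt,\vs)=\sigma_X^2\prod_{k\in I_<}(t_k\wedge s_k)\prod_{k\in I_>}\frac{t_ks_k}{2\pi}\\
\times\int_{\mathcal H_\ge}|\log\psi(\vy)|^{-2}\prod_{k\in I_=}\frac{(e^{it_ky_k}-1)\overline{(e^{is_ky_k}-1)}}{2\pi y_k^2}\,d\lambda_\ge(\vy).
\end{multline}
\end{theorem}

We treat in turn the covariances, the finite-dimensional distributions and tightness. Write $N_k=n^{1/\alpha_k'}$, and $R_n=R_n(1,\dots,1)$.

\subsection{Covariances}\

\begin{lemma}\label{lem:cov}
For all $\vt,\vs\in[0,1]^d$, $\Cov(W_n(\vt),W_n(\vs))\to K(\vt,\vs)$ as $n\to\infty$.
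\end{lemma}
\begin{proof}
Let $M_k=\max\{n^{\gamma_0/\alpha_k},N_k\}$ be the diagonal entries of $n^{E''}$, and put
\[
D_{n,k}(t,y)=\frac1{N_k}\sum_{0\le j<\lfloor N_kt\rfloor}e^{ijy/M_k}.
\]
By Lemma~\ref{lem:P}(iii), the Fourier series of $b^R$ is $\sum_{\vj\in R}e^{i\vj\cdot\vx}/\overline{(1-P(\vx))}$. So \eqref{eq:cov}, Parseval's identity and the change of variables $\vx=n^{-E''}\vy$ give
\begin{equation}\label{eq:parseval}
\Cov(W_n(\vt),W_n(\vs))=\frac{\sigma_X^2}{(2\pi)^d}\int_{n^{E''}[-\pi,\pi]^d}\frac{\prod_{k}D_{n,k}(t_k,y_k)\overline{D_{n,k}(s_k,y_k)}}{\big|n^{\gamma_0}(1-P(n^{-E''}\vy))\big|^2}\,d\vy.
\end{equation}

Consider the numerator. We always have $|D_{n,k}|\le1$. For $k\in I_>$, $N_k/M_k\to0$ and $D_{n,k}(t,y)\to t$. For $k\in I_\le$, $M_k=N_k$ and $D_{n,k}(t,y)\to(e^{ity}-1)/(iy)$. In the latter case, summing the geometric series also gives $|D_{n,k}(t,y)|\le\pi/|y|$ for $|y|\le\pi N_k$.

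For the denominator, write $n^{-E''}\vy=(n^{\gamma_0})^{-E}\vy_n$. The vector $\vy_n$ agrees with $\vy$ on $I_\ge$ and tends to $0$ on $I_<$. By Lemma~\ref{lem:P}, the denominator tends to $|\log\psi(\pi_\ge\vy)|^2$, and it is at least $c^2\tau(\vy_n)^2\ge c^2\tau(\pi_\ge\vy)^2$.

The integrand is therefore dominated by a multiple of
\[
h(\vy)=\tau(\pi_\ge\vy)^{-2}\prod_{k\in I_\le}\min\{1,y_k^{-2}\}.
\]
By \eqref{eq:product}, $\tau(\pi_\ge\vy)^{-2}\le\prod_{k\in I_\ge}|y_k|^{-\eta}$ with $\eta=2/q(\pi_\ge E)<1$. This shows that $h$ is integrable on $\R^d$ if $I_>=\emptyset$, and on $\{|y_m|\le1\}$ if $I_>=\{m\}$. On $\{|y_m|>1\}$ we use instead $\tau(\pi_\ge\vy)^{-2}\le|y_m|^{-2\alpha_m}$, where $2\alpha_m>1$ because $q(\pi_>E)<2$. Thus $h$ is integrable, and we may pass to the limit in \eqref{eq:parseval}. The variables $y_k$ with $k\in I_<$ then separate, and Plancherel's identity
\[
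\int_\R\frac{(e^{ity}-1)\overline{(e^{isy}-1)}}{2\pi y^2}\,dy=t\wedge s
\]
yields \eqref{eq:limit}.
\end{proof}

In particular,
\begin{equation}\label{eq:V}
V(R_n)\le Cc_n^2.
\end{equation}

\subsection{Finite-dimensional convergence}\

Fix $\vt_1,\dots,\vt_m\in[0,1]^d$ and $\theta_1,\dots,\theta_m\in\R$. We have $\sum_l\theta_lW_n(\vt_l)=\sum_\vj a_\vj Y_\vj$ with $|a|\le Cc_n^{-1}\ind_{R_n}$. By Lemma~\ref{lem:triple}, \eqref{eq:V} and \eqref{eq:small},
\[
T(a)\le C\,\frac{V(R_n)^2}{c_n^3|R_n|}\le C\,\frac{V(R_n)^{1/2}}{|R_n|}\longrightarrow0.
\]
Corollary~\ref{cor}(i) and Lemma~\ref{lem:cov} now give
\[
\E\exp\Big(i\sum_l\theta_lW_n(\vt_l)\Big)\longrightarrow\exp\Big(-\frac12\sum_{l,l'}\theta_l\theta_{l'}K(\vt_l,\vt_{l'})\Big).
\]
Hence the finite-dimensional distributions of $W_n$ converge to those of $W$.

\subsection{Tightness}\

Let $\omega_n(\delta)=\sup\{|W_n(\vt)-W_n(\vs)|:|\vt-\vs|_\infty\le\delta\}$. We use the following standard criterion \citep[Section~1.5]{VW}. If the finite-dimensional distributions converge and $\lim_{\delta\to0}\limsup_n\P(\omega_n(\delta)>\epsilon)=0$ for each $\epsilon>0$, then the limit has a continuous version and the weak convergence holds for the uniform norm, hence in $D([0,1]^d)$. The condition is checked by the usual dyadic chaining.

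Choose integers $L_k$ with $\lfloor N_k\rfloor\le2^{L_k}<2\lfloor N_k\rfloor$, and let $R_n'=\prod_k\{0,\dots,2^{L_k}-1\}$. This rectangle contains $R_n$ and is covered by $2^d$ translates of it, so $V(R_n')\le Cc_n^2$ by \eqref{eq:cover} and \eqref{eq:V}. For an integer vector $\vr$ with $0\le r_k\le L_k$, cut the $k$th side of $R_n'$ into $2^{r_k}$ equal intervals, for each $k$. This divides $R_n'$ into $2^{|\vr|}$ congruent cells, where $|\vr|=\sum_kr_k$. By \eqref{eq:pack}, each cell $B$ has $V(B)\le C2^{-|\vr|}c_n^2$. Let $\Delta_\vr$ be the maximum of $|Y(B)|/c_n$ over these cells. Corollary~\ref{cor}(ii) gives
\[
\E\Delta_\vr\le(\E\Delta_\vr^3)^{1/3}\le C\big(2^{|\vr|}\,2^{-3|\vr|/2}\big)^{1/3}=C\,2^{-|\vr|/6}.
\]

Fix an integer $m\ge0$, take $n$ so large that all $L_k>m$, and let $|\vt-\vs|_\infty\le2^{-m-2}$. Changing one coordinate at a time, we write $W_n(\vt)-W_n(\vs)$ as a sum of at most $d$ terms $\pm Y(R)/c_n$. Each $R\subset R_n'$ is a rectangle whose $k$th side, for some $k$, has at most $2^{-m-2}N_k+1\le2^{L_k-m}$ points. An interval of integers is the disjoint union of its maximal dyadic subintervals, and at most two of these have any given length. So $R$ is a disjoint union of cells, at most $2^d$ for each $\vr$, and only vectors with $r_k\ge m$ occur. Therefore
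\[
\E\,\omega_n(2^{-m-2})\le d\,2^d\sum_{|\vr|\ge m}\E\Delta_\vr\le C\sum_{\vr\ge\vo,\ |\vr|\ge m}2^{-|\vr|/6}.
\]
The right-hand side does not depend on $n$ and tends to $0$ as $m\to\infty$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The colors were used only through $0<v<\infty$ and $\kappa<\infty$, so Theorem~\ref{thm:main} holds for any nondegenerate color law with a finite third moment. Moreover, \eqref{eq:DoA} served only to prove Lemmas~\ref{lem:P} and~\ref{lem:cov}. For any $\mu$ on $\{1,2,\dots\}^d$ with $\sum_\vk q_\vk^2<\infty$, any side lengths $N_k\to\infty$ and any normalization $c_n$, the same proof shows that pointwise convergence of the covariances of $W_n$ implies the invariance principle.
\end{remark}

\end{document}
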